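# Sharp asymptotics for the number of inversions needed to make a digraph highly connected

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Digraphs have no loops or parallel arcs, but may have digons. We write $\log$ for $\log_2$. *Inverting* a vertex set $X$ reverses every arc with both ends in $X$.

Let $\operatorname{sinv}_k(D)$ and $\operatorname{sinv}'_k(D)$ be the least numbers of inversions that make $D$ $k$-strong and $k$-arc-strong, respectively. Let $\operatorname{sinv}_k(n)$ and $\operatorname{sinv}'_k(n)$ be their largest finite values on $n$-vertex digraphs. The number $\operatorname{sinv}'_k(D)$ is finite exactly when the underlying multigraph is $2k$-edge-connected [6, §3]. Let $M_k$ and $M'_k$ be the maxima of $\operatorname{sinv}_k$ and $\operatorname{sinv}'_k$ over tournaments with at least $2k+1$ vertices.

### Previous results

Duron, Havet, Hörsch and Rambaud [6] proved the following.

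* $\frac12\log(n-k+1)\le \operatorname{sinv}'_k(n)\le \log n+4k-3$.
* For large $k$, $\frac12\log(2k+1)\le M'_k\le M_k\le 2k$ and $M'_k\le\frac43k+o(k)$.
* An $n$-vertex tournament can be made $k$-strong by one inversion if $n\ge19k-2$, by three if $n\ge 11k-2$, and by a number depending only on $\varepsilon$ if $n\ge(2+\varepsilon)k+1$. One inversion does not always suffice when $n=5k-3$.

They asked for good bounds on $\operatorname{sinv}_k(n)$, and whether $M_k$ and $M'_k$ are sublinear. They also asked whether a number of inversions independent of $\varepsilon$ suffices when $n\ge(2+\varepsilon)k$ and $k$ is large.

Later work concerns the inversion diameter [2, 3, 8] and inversions of restricted size [9]. To my knowledge, the bounds above have not been improved.

### New results

We determine the leading constant in the main theorem of [6] and answer these three questions.

**Theorem 1.** For all $k\ge1$ and $n\ge 2k+1$, both $\operatorname{sinv}'_k(n)$ and $\operatorname{sinv}_k(n)$ lie between
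$$\frac{k}{k+1}\log\frac{n}{15k^2\log n}\qquad\text{and}\qquad \frac{k}{k+1}\log n+49k .$$
In particular, for fixed $k$ both equal $\left(\frac{k}{k+1}+o(1)\right)\log n$.

**Theorem 2.** Every tournament on $n\ge3$ vertices can be made $\lfloor (n-1)/2\rfloor$-strong by $O(\log n)$ inversions. Moreover, $M_k$ and $M'_k$ are both $\Theta(\log k)$.

**Theorem 3.** If $n\ge 2k+4\sqrt n\log n$, then every $n$-vertex tournament $T$ has $\operatorname{sinv}_k(T)\le2$. If $2k+1\le n\le 2k+\sqrt n/100$, then some $n$-vertex tournament $T$ has $\operatorname{sinv}'_k(T)\ge3$.

Thus the third question has a positive answer with two inversions, which is optimal.

### Two standard facts

As in [6, 8], a family $X_1,\dots,X_t$ is encoded by the membership vectors $x_v\in\mathbb F_2^t$ of the vertices. An arc $uv$ is reversed exactly when $x_u\cdot x_v=1$. We put $x(S)=\sum_{v\in S}x_v$.

If a tournament on $n>k$ vertices is not $k$-strong, then it has disjoint nonempty vertex sets $V_1,V_2$ such that
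$$\text{all arcs between them go from $V_1$ to $V_2$, and }\ |V_1|+|V_2|\ge n-k+1. \tag{1}$$

## 2. Proof of Theorem 1

### 2.1 The lower bound

Let $t=\lfloor\frac{k}{k+1}\log\frac{n}{15k^2\log n}\rfloor$. We construct an oriented graph $D$ on $n$ vertices with $t<\operatorname{sinv}'_k(D)\le\operatorname{sinv}_k(D)<\infty$. If $t\le0$, the transitive tournament will do, so assume $t\ge1$.

Put $q=2^t$ and $N=\lceil4k^2q^{1/k}\rceil$. Then $3qNt\le15k^2q^{1+1/k}\log n\le n$, so $n-N\ge2qNt$. Let $W$ be a set of size $N$.

**Claim.** For every $x:W\to\mathbb F_2^t$, at least a proportion $1/(2q)$ of the $2k$-subsets $S\subseteq W$ have $x(S)=0$.

*Proof.* Let $Z_j$ count the tuples in $W^j$ whose vectors sum to zero. For $y$ uniform in $\mathbb F_2^t$,
$$Z_j=\mathbb E_y\Big(\sum_{w\in W}(-1)^{y\cdot x_w}\Big)^j .$$
The term $y=0$ gives $Z_{2k}\ge N^{2k}/q$, and hence $Z_{2k}^{1/k}\ge4k^2N$. By Hölder's inequality, the number of zero-sum $2k$-tuples with a repeated entry is at most
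$$\binom{2k}{2}NZ_{2k-2}\le2k^2NZ_{2k}^{1-1/k}\le Z_{2k}/2.$$
So at least $N^{2k}/(2q)$ zero-sum tuples have distinct entries. ∎

Choose $2k$-subsets $S_1,\dots,S_{n-N}$ of $W$ independently and uniformly. The probability that some $x$ has $x(S_i)\ne0$ for all $i$ is at most $q^N\exp(-(n-N)/(2q))<1$. Fix a choice for which there is no such $x$.

On $W$ place the $k$-th power of a directed cycle. As $N\ge2k+1$, this is a $k$-strong oriented graph. For each $i$ add a vertex $v_i$ with neighbourhood $S_i$, out-degree $k+1$ and in-degree $k-1$. This defines $D$. Reversing one out-arc at each $v_i$ gives a $k$-strong digraph, so $\operatorname{sinv}_k(D)<\infty$.

For any $t$ inversions, some $i$ has $x(S_i)=0$. Then $\sum_{w\in S_i}x_{v_i}\cdot x_w=0$, so an even number of arcs at $v_i$ are reversed. The new out-degree of $v_i$ is therefore not $k$. Since $v_i$ has total degree $2k$, the result is not $k$-arc-strong.

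### 2.2 The upper bound

Call a graph or digraph *$2k$-sparse* if each edge can be assigned to one of its ends so that every vertex receives at most $2k$ edges.

**Lemma 4.** Every $k$-arc-strong digraph has a $2k$-sparse spanning $k$-arc-strong subdigraph. The same holds with "$k$-strong" in both places.

*Proof.* By Edmonds' theorem [7], a $k$-arc-strong digraph has $k$ arc-disjoint spanning out-branchings from any given root. Likewise it has $k$ arc-disjoint spanning in-branchings to that root. The union of these $2k$ branchings is $k$-arc-strong. Assign the arcs of the out-branchings to their heads and the other arcs of the union to their tails. This also settles the second statement for $k=1$.

For $k\ge2$, take a minimal spanning $k$-strong subdigraph. Form the bipartite graph with vertices $v^+,v^-$ for each vertex $v$, and an edge $u^+v^-$ for each arc $uv$. Mader [10] proved that its vertices of degree greater than $k$ induce a forest. Root this forest and assign each of its edges to the child. Assign every other edge to an end of degree $k$. Each of $v^+,v^-$ receives at most $k$ edges. ∎

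**Proposition 5.** Let $G$ be a $2k$-sparse simple graph on $n$ vertices, and let $\pi:E(G)\to\mathbb F_2$. For some $t\le\frac k{k+1}\log n+49k$ there are vectors $x_v\in\mathbb F_2^t$ with $x_u\cdot x_v=\pi(uv)$ on every edge.

This implies the upper bounds. Suppose inversions can turn $D$ into a $k$-(arc-)strong digraph $D'$. Apply Lemma 4 to $D'$, and let $G$ be the underlying simple graph of the subdigraph obtained. Put $\pi(uv)=1$ exactly when $D$ and $D'$ differ on $\{u,v\}$. The $t$ inversions from Proposition 5 turn $D$ into a digraph containing that subdigraph.

The proof combines the greedy method of [8] with a BCH code on the vertices of large degree.

*Proof of Proposition 5.* Put $d=8k$. Let $Q$ be the least power of $2$ with $Q^{k+1}\ge2^{6d}n$, and let $t=k\log Q$. Then $t\le\frac k{k+1}\log n+49k$.

*The code.* Identify $\mathbb F_2^t$ with $\mathbb F_Q^k$ as an $\mathbb F_2$-vector space. For $a\in\mathbb F_Q$ put $b(a)=(a,a^3,\dots,a^{2k-1})$. We need two properties.

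**(B1)** No sum of between $1$ and $2k$ vectors $b(a)$, with the $a$ distinct and nonzero, vanishes.

Otherwise, by repeated squaring, the power sums of these $a$ with exponents $1,\dots,2k$ would all vanish. This contradicts the nonvanishing of the Vandermonde determinant.

**(B2)** If $Q\ge2^{3d}$, then every affine $\mathbb F_2$-subspace of codimension at most $d$ contains $b(a)$ for at least $\frac78 2^{-d}Q$ values of $a$.

The Weil–Carlitz–Uchiyama bound [4] states that $|\sum_a(-1)^{\operatorname{Tr}P(a)}|\le(\deg P-1)\sqrt Q$ for every $P\in\mathbb F_Q[X]$ of odd degree. A nonzero linear functional evaluated at $b(a)$ has the form $\operatorname{Tr}P(a)$, with $\deg P$ odd and less than $2k$. Expanding the indicator of the subspace in characters, we get at least $2^{-d}Q-2k\sqrt Q\ge\frac782^{-d}Q$ values.

*The ordering.* Let $H_0$ be the set of vertices of degree greater than $\Delta=4kn2^{3d}/Q$. Since $G$ has at most $2kn$ edges, $|H_0|\le2^{-3d}Q$.

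As long as possible, delete a vertex outside $H_0$ whose current degree is at most $d$. The remaining set $H$ spans at most $2k|H|$ edges, so $d|H\setminus H_0|\le4k|H|$. Thus
$$|H|\le2|H_0|\le2^{1-3d}Q.$$
Every subgraph has a vertex of degree at most $4k$, so we can go on to delete all of $H$. Reverse the deletion order. Now $H$ is an initial segment, and the set $N_<(v)$ of earlier neighbours of any vertex $v$ has size at most $d$.

*The vectors.* Let $\mathcal S$ be the family of all nonempty subsets of the sets $N_<(v)$. We choose the vectors in order, maintaining three conditions:

* the required equation holds on each edge with both ends treated;
* $x(S)\neq0$ for each fully treated $S\in\mathcal S$;
* the vertices of $H$ receive distinct vectors $b(a)$ with $a\ne0$.

When we reach $v$, the vectors on $N_<(v)$ are linearly independent by the second condition. So the edge equations for $x_v$ define an affine subspace $A_v$ of codimension at most $d$. Each $S\in\mathcal S$ whose last vertex is $v$ forbids one value of $x_v$.

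If $v\notin H$, the number of forbidden values is at most
$$2^{d-1}\Delta<2^{5d}n/Q\le2^{-d}Q^k\le|A_v|,$$
so a choice exists.

If $v\in H$, then $H_0\neq\emptyset$, so $Q\ge2^{3d}$. All sets with last vertex $v$ lie in $H$. By (B1), those of size at most $2k$ are automatically satisfied by any unused $b(a)$ with $a\ne0$.

A larger set lies in $N_<(u)$ for a vertex $u$ with more than $2k$ neighbours in $H$. Some edge at such a $u$ is assigned to a neighbour in $H$, so there are at most $2k|H|$ such vertices $u$. Counting also $a=0$ and the values already used, we must avoid at most
$$|H|+2k2^d|H|\le6k2^{-2d}Q<\tfrac782^{-d}Q$$
values of $a$. By (B2), a choice exists. ∎

## 3. Proof of Theorem 3

Put $\lambda=\log n$. Choose $X\subseteq V=V(T)$ uniformly at random, and invert $X$ and $V\setminus X$. Moving a vertex to the other side of this partition reverses all its arcs in the resulting tournament.

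Fix a set $F$ with $1\le|F|\le\lambda$ and a vertex $u\notin F$. Call $w\notin F\cup\{u\}$ *compatible* if, in the resulting tournament,

1. $w\to u$ and $w$ has an in-neighbour in $F$, or
2. every vertex of $F$ is an in-neighbour of $w$.

Condition on the sides of the vertices of $F\cup\{u\}$. Each $w$ is compatible for at most one of its two sides. Indeed, condition 1 cannot hold for both sides. If condition 2 holds for one side, then for the other side $w$ has no in-neighbour in $F$.

The sides of the vertices $w$ are independent. By Hoeffding's inequality, the probability that at least $n/2-1+\lambda\sqrt n$ vertices are compatible is at most $\exp(-2\lambda^2)$. There are at most $n^{\lambda+1}\le2^{2\lambda^2}$ pairs $(F,u)$. So we can fix $X$ such that this happens for no pair.

Suppose the result is not $k$-strong, and take $V_1,V_2$ as in (1). Every tournament on $m$ vertices has a dominating set of size at most $\log(m+1)$: repeatedly pick a vertex of maximum out-degree and delete it together with its out-neighbours. Let $F$ be such a set for the subtournament on $V_1$, and let $u\in V_2$. All other vertices of $V_1\cup V_2$ are compatible. Hence
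$$|V_1|+|V_2|<n/2+\lambda\sqrt n+\lambda\le n-k,$$
contradicting (1).

The second assertion is a counting argument, as in [6]. Take a uniformly random tournament on $[n]$ and invert two fixed sets. The result is again uniform. If it is $k$-arc-strong, then each out-degree takes one of $n-2k$ values.

For $i=1,\dots,\lfloor n/2\rfloor$ in turn, expose the arcs between $i$ and the later vertices. There are at least $n/2$ of these arcs. So the conditional probability that $i$ has an admissible out-degree is at most $(n-2k)\sqrt{2/n}<1/64$. The hypothesis forces $n\ge10^4$, so $4^n64^{-\lfloor n/2\rfloor}<1$. A union bound over the pairs of sets completes the proof. ∎

## 4. Prescribing the scores of a tournament

In a tournament put $\sigma(u,v)=1$ if $u\to v$, $\sigma(u,v)=-1$ if $v\to u$, and $\sigma(v,v)=0$. Extend $\sigma$ to sets by summation. The *score* of $v$ is $s(v)=\sigma(v,V)$. The scores sum to zero.

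For disjoint sets $A,B$, *switching* $(A,B)$ means reversing all arcs between them. It takes three inversions, namely $A\cup B$, $A$ and $B$.

The main step towards Theorem 2 is the following.

**Proposition 6.** For each $C>0$ there is $C'$ such that the following holds for all large $n$. Let $T$ be an $n$-vertex tournament, and let $f:V\to\mathbb R$ satisfy $\sum_vf(v)=0$ and $|f|\le C\sqrt{n\ln n}$. Then at most $C'\log n$ inversions give a tournament with $|s-f|\le C'$.

We first give the tournament a prescribed block structure. We then reduce the error $s-f$ in $O(\log n)$ rounds, each using a bounded number of switchings.

We use Spencer's theorem [11] in the following form.

**Rounding theorem.** There is an absolute constant $K$ such that, for all $\xi_1,\dots,\xi_N\in[-1,1]^m$ and $z\in[0,1]^N$, some $z'\in\{0,1\}^N$ satisfies $\|\sum_a(z_a-z'_a)\xi_a\|_\infty\le K\sqrt m$.

The case $N>m$ reduces to $N\le m$, because a vertex of the polytope of all $z\in[0,1]^N$ with the given sum $\sum z_a\xi_a$ has at most $m$ fractional coordinates.

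### 4.1 Sampling rows with few inversions

In a tournament on $[n]$, the *row* of $a$ is $(\sigma(a,j))_{j<a}$. The next lemma uses the idea, from Chor and Goldreich [5], that inner products extract almost uniform bits from weak random sources.

**Lemma 7.** Fix $p>0$, and let $T$ be a tournament on $[n]$. For each $a$, let $\Omega_a\subseteq\{\pm1\}^{a-1}$ have density at least $n^{-p}$. There is a random process that outputs $R_a\in\Omega_a$ at step $a=1,\dots,n$ and has the following properties.

**(a)** Given any history before step $a$, the expectation of each product of at most four coordinates of $R_a$ is within $n^{-5}$ of its value under the uniform distribution on $\Omega_a$.

**(b)** With probability $1-o(1)$, the tournament with rows $R_a$ arises from $T$ by $t=\lceil(5p+40)\log n\rceil$ inversions.

*Proof.* The process also chooses vectors $x_a\in\mathbb F_2^t$. Given $x_1,\dots,x_{a-1}$, define
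$$\rho_a(x)=\big(\sigma_T(a,j)(-1)^{x\cdot x_j}\big)_{j<a}\qquad(x\in\mathbb F_2^t).$$
A *test* is a function $g=1_{\Omega_a}\chi$ on $\{\pm1\}^{a-1}$, where $\chi$ is a product of at most four coordinates, possibly none. There are at most $n^4$ tests. Let $\bar g$ be the mean of $g$, and put $\varepsilon=n^{-p-5}/4$. Call step $a$ *good* if $|\mathbb E_xg(\rho_a(x))-\bar g|\le\varepsilon$ for every test, where $x$ is uniform in $\mathbb F_2^t$.

At a good step, choose $x_a$ uniformly in $\rho_a^{-1}(\Omega_a)$ and put $R_a=\rho_a(x_a)$. By the test with $\chi=1$, this preimage has density at least $n^{-p}/2$. At any other step, choose $x_a\in\mathbb F_2^t$ and $R_a\in\Omega_a$ uniformly and independently.

At a good step, the conditional mean of $\chi(R_a)$ is a ratio of two test averages. Its error is at most $2\varepsilon/(n^{-p}-\varepsilon)\le n^{-5}$. At other steps there is no error. This proves (a).

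For (b), it suffices to show that all steps are good with probability $1-o(1)$. Let $\mu_j$ be the conditional law of $x_j$ given the history, and put $\hat\mu_j(y)=\sum_z\mu_j(z)(-1)^{y\cdot z}$. By Parseval's identity,
$$\mathbb E_y\hat\mu_j(y)^2=\sum_z\mu_j(z)^2\le2n^p2^{-t}=:\beta^2 .$$

Let $x,x'$ be uniform in $\mathbb F_2^t$, independent of each other and of the process. Put $\omega_j=(x\cdot x_j,\,x'\cdot x_j)$. Given $x,x'$ and the history before step $j$, the law of $\omega_j$ has $\ell_1$-distance at most
$$|\hat\mu_j(x)|+|\hat\mu_j(x')|+|\hat\mu_j(x+x')|$$
from uniform. This quantity has expectation at most $3\beta$. The conditioning determines $\omega_1,\dots,\omega_{j-1}$, so by induction the law of $(\omega_1,\dots,\omega_{a-1})$ is within $3n\beta$ of uniform in $\ell_1$. The same then holds for $(\rho_a(x),\rho_a(x'))$. Therefore
$$\mathbb E\big(\mathbb E_xg(\rho_a(x))-\bar g\big)^2=\mathbb E\big[(g(\rho_a(x))-\bar g)(g(\rho_a(x'))-\bar g)\big]\le12n\beta .$$
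By Markov's inequality and a union bound, some step fails to be good with probability at most $12n^6\beta/\varepsilon^2=O(n^{-4})$. ∎

### 4.2 Proof of Proposition 6: the block structure

Fix the absolute constants
$$c=\tfrac1{2000},\quad \alpha=\tfrac{c^2}{10},\quad\gamma=\tfrac{\alpha^2}{288},\quad J=90\lceil1/\gamma\rceil,\quad\Lambda=\max(24J,K).$$
By the central limit theorem, there is an integer $m_0\ge\max(16,\Lambda^2)$ with the following property. For $m\ge m_0$ and $\theta\in\{-1,0,1\}$, a sum of $m$ independent uniform signs is within $4\sqrt m$ of $\theta\Lambda\sqrt m$ with probability at least a positive absolute constant.

**Scales.** Put $\eta=\alpha^2/(2C+6)^2$ and $E_1=(2C+6)\sqrt{n\ln n}$. Define recursively
$$m_r=\Big\lfloor\min\Big\{\frac{\eta n}{\ln n},\Big(\frac{E_r}{8\Lambda}\Big)^2\Big\}\Big\rfloor,\qquad h_r=2\Lambda\sqrt{m_r},\qquad E_{r+1}=E_r-h_r .$$
Thus $h_r\le E_r/4$, the $m_r$ are nonincreasing, and
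$$E_1\sqrt{m_r}\le\alpha n.\tag{2}$$
Let $\ell+1$ be the first index with $m_{\ell+1}<m_0$. For $r\le\ell$, either $h_r\ge\Lambda\sqrt{\eta n/\ln n}$ or $h_r\ge E_r/8$. Hence $\ell=O_C(\log n)$. Also $E_{\ell+1}<8\Lambda\sqrt{m_0}$.

**Blocks.** Identify $V$ with $[n]$, and divide it into consecutive intervals $L_\ell,L_{\ell-1},\dots,L_0$, in this order. For $r\ge1$, the layer $L_r$ consists of $6J$ disjoint *blocks* of size $m_r$. The layer $L_0$ is the remainder. Put $U_r=L_0\cup\dots\cup L_{r-1}$.

Since $\sum_{j=r}^\ell h_j\le E_r$, inequality (2) gives
$$n-|U_r|=6J\sum_{j=r}^\ell m_j\le\frac{3J}{\Lambda}\sqrt{m_1}\,E_r\le\frac{E_r}{8E_1}\,n.\tag{3}$$
In particular, the layers fit, and $|U_r|\ge7n/8$.

Colour each vertex by its residue modulo $3$. Give each block a *type*, which is an ordered pair of distinct colours, so that each layer $L_r$ with $r\ge1$ has $J$ blocks of each type. For a block $B$ of type $(i,j)$, let $\theta_B$ be $1$ on colour $i$, $-1$ on colour $j$, and $0$ on the third colour.

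**Rows.** For $a\in L_r$, let $\Omega_a$ consist of the rows satisfying
$$\big|\sigma(a,B)-\theta_B(a)\Lambda\sqrt{|B|}\big|\le4\sqrt{|B|}\quad\text{for each block }B\subseteq L_{r+1}\cup\dots\cup L_\ell,\tag{4}$$
$$|\sigma(a,L_r\cap[a-1])|\le4\sqrt n.\tag{5}$$
These are $O_C(\log n)$ conditions on disjoint sets of coordinates, each with probability at least a positive constant. So $\Omega_a$ has density $n^{-O_C(1)}$, and we apply Lemma 7. Call the uniform distribution on $\Omega_a$ *ideal*.

For a block $B\subseteq L_r$ and $a\in U_r$, write $\xi_a=(\sigma(a,b))_{b\in B}$. Let $H_B=\{a\in U_r:\theta_B(a)=0\}$, so $|H_B|\ge n/4$.

**Claim.** With probability $1-o(1)$, the sampled tournament has the following properties, where (ii) and (iii) hold for every $r\geq 1$ and every block $B\subseteq L_r$.

**(i)** $|s-f|\le E_1$.

**(ii)** The set $\{\sum_{a\in H_B}z_a\xi_a:0\le z_a\le1\}$ contains the Euclidean ball of radius $\alpha n$ about the origin of $\mathbb R^B$.

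**(iii)** If $A\subseteq U_r$, $|A|\le2\gamma n$ and $\sum_{a\in A}\theta_B(a)=0$, then $\|\sum_{a\in A}\xi_a\|_2\le\alpha n/2$.

*Proof of (i).* Fix $v\in L_r$. The values $\theta_B(v)$ sum to zero over the blocks of each layer. By (4) and (5), the vertices before $v$ contribute at most
$$4\sqrt n+24J\sum_{j=1}^{\ell}\sqrt{m_j}\le4\sqrt n+E_1/2$$
in absolute value to $s(v)$.

Now consider the vertices $a>v$. By symmetry, the ideal mean of $\sigma(a,v)$ is zero if $a\in L_r$. Otherwise $v$ lies in a block $B$ and $a\in U_r$. The ideal mean is then $\theta_B(a)\nu_B$, for some $\nu_B\in[-1,1]$ independent of $a$. Since $U_r$ is an interval, these means have sum at most $1$ in absolute value.

By Lemma 7(a) and the Azuma–Hoeffding inequality, $|\sum_{a>v}\sigma(a,v)|\le2+2\sqrt{n\ln n}$ except with probability $2n^{-2}$. Add these bounds and the bound on $f$, and take a union bound over $v$.

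*Proof of (ii).* Put $m=m_r$. Fix a unit vector $y\in\mathbb R^B$ and a vertex $a\in H_B$, and let $Y=y\cdot\xi_a$.

For independent uniform signs, $\mathbb EY^2=1$ and $\mathbb EY^4\le3$, and (4) fails for $B$ with probability at most $1/16$. By Cauchy–Schwarz, the failure event contributes at most $\sqrt{3/16}$ to $\mathbb EY^2$. So in the ideal distribution,
$$\mathbb EY=0,\qquad 0.56\le\mathbb EY^2\le16/15,\qquad\mathbb EY^4\le3.2 .$$
Lemma 7(a) changes these moments by at most $n^{-3}$, since $\|y\|_1\le\sqrt n$. Thus, given any history before step $a$, we have $|\mathbb EY|\le n^{-3}$, $\frac12\le\mathbb EY^2\le2$ and $\mathbb EY^4\le4$.

Hölder's inequality gives $\mathbb E|Y|\ge(\mathbb EY^2)^{3/2}/(\mathbb EY^4)^{1/2}>1/6$. Writing $Y_+=\max(Y,0)$, we obtain
$$0.08\le\mathbb EY_+\le0.04+\sqrt{2\Pr(Y\ge0.04)} .$$
So $Y\ge c$ with conditional probability at least $c$. By stochastic domination and Chernoff's bound,
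$$\psi(y):=\sum_{a\in H_B}(y\cdot\xi_a)_+\ge c^2n/8$$
except with probability $\exp(-cn/32)$.

Take a union bound over all blocks and over a $(1/n)$-net of the unit sphere of size at most $(3n)^m\le\exp(2\eta n)\le\exp(cn/50)$. Moving $y$ by $1/n$ changes $\psi(y)$ by at most $\sqrt m$. So with probability $1-o(1)$, we have $\psi(y)\ge\alpha n$ for all unit vectors $y$ and all blocks. Since $\psi$ is the support function of the compact convex set in (ii), that set contains the ball.

*Proof of (iii).* We use the method of Ahlswede and Winter [1]. For $a\in U_r$ put $w_a=\xi_a-\theta_B(a)\Lambda m^{-1/2}\mathbf 1$.

By (4), the component of $w_a$ along $\mathbf 1$ has squared norm at most $16$. Its orthogonal component is that of $\xi_a$, and has squared norm at most $m$. Hence $\|w_a\|_2^2\le2m$.

The ideal mean of $w_aw_a^{\mathsf T}$ is invariant under permutations of $B$. Its eigenvalue on $\mathbf 1$ is therefore at most $16$, and its eigenvalue on $\mathbf 1^\perp$ is at most $m/(m-1)$. By Lemma 7(a), the actual conditional mean is at most $17I$ in the positive semidefinite order.

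Put $X_a=w_aw_a^{\mathsf T}/(2m)$. Then $0\preceq X_a\preceq I$, so $\exp X_a\preceq I+2X_a$. Thus the conditional mean of $\exp X_a$ is at most $(1+17/m)I$. Apply the Golden–Thompson inequality $\operatorname{tr}\exp(S+X)\le\operatorname{tr}(\exp S\exp X)$ one vertex at a time to get
$$\mathbb E\operatorname{tr}\exp\Big(\sum_{a\in U_r}X_a\Big)\le m\exp(17n/m).$$
By Markov's inequality, $\sum_{a\in U_r}w_aw_a^{\mathsf T}\preceq36nI$ except with probability $m\exp(-n/m)\le n^{1-1/\eta}$. This permits a union bound over the blocks. For $A$ as in (iii), Cauchy–Schwarz now gives
$$\Big\|\sum_{a\in A}\xi_a\Big\|_2=\Big\|\sum_{a\in A}w_a\Big\|_2\le6\sqrt{n|A|}\le\alpha n/2 .$$
This proves the claim. ∎

Fix a tournament $T^*$ that satisfies (4) and (i)–(iii) and arises from $T$ by $O_C(\log n)$ inversions.

### 4.3 Proof of Proposition 6: reducing the error

Write $e=s-f$ for the current error. It always sums to zero. We perform rounds $r=1,\dots,\ell$, with this invariant before round $r$:

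> $|e|\le E_r$ on $U_r$, and every arc with an end outside $U_r$ is as in $T^*$.

It holds for $r=1$ by (i). Round $r$ consists of one switching for each block of $L_r$. Write $E,h,m$ for $E_r,h_r,m_r$.

**The move on a block.** Let $B\subseteq L_r$ be an unused block of type $(i,j)$. Let $P,P'\subseteq U_r$ consist of vertices of colours $i$ and $j$ respectively, with $|P|=|P'|\le\gamma n$. They may be empty.

No arc at $B$ has changed, so (i) and (2) give $\|e|_B\|_2\le\alpha n$. By (iii) and (ii), there are $z_a\in[0,1]$ with
$$\tfrac12e|_B+\sum_{a\in P\cup P'}\xi_a+\sum_{a\in H_B}z_a\xi_a=0 .$$
Round $z$ to $z'$ by the rounding theorem. Switch $(A,B)$, where $A=P\cup P'\cup\{a\in H_B:z'_a=1\}$.

This adds $2\sum_{a\in A}\xi_a$ to $e|_B$, and subtracts $2\sigma(a,B)$ from $e(a)$ for each $a\in A$. Using (4), we conclude:

* afterwards, $|e|\le2K\sqrt m\le h\le E_{r+1}$ on $B$;
* on $U_r$, the error changes by $-h(1_P-1_{P'})$, up to at most $8\sqrt m$ at each vertex;
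* no other error changes.

**Choosing the sets.** Let $\bar e$ be the mean of $e$ on $U_r$ at the start of the round. Outside $U_r$ we have $|e|\le E_1$, so (3) gives $|\bar e|\le E/7\le E/4$.

The numbers $4(e(a)-\bar e)/E$, for $a\in U_r$, lie in $[-5,5]$ and sum to zero. Round each up or down to an integer $\kappa(a)$, keeping the sum zero. Since $4h\le E$,
$$|e(a)-h\kappa(a)|\le\Big(1-\frac{4h}E\Big)E+\frac{4h}E|\bar e|+h\le E-2h.\tag{6}$$

Take a bipartite multigraph between $\{\kappa>0\}$ and $\{\kappa<0\}$ with degrees $|\kappa|$. By König's theorem, it splits into five matchings. Split each matching into nine according to the colours of the ends. Then split each of these into at most $\lceil1/\gamma\rceil$ matchings of size at most $\gamma n$.

This writes $\kappa$ as a sum of at most $J/2$ terms $1_P-1_{P'}$, where $P$ and $P'$ are each monochromatic and $|P|=|P'|\le\gamma n$. If $P$ and $P'$ have the same colour, replace the term by $(1_P-1_{P''})+(1_{P''}-1_{P'})$, where $P''\subseteq U_r$ is a set of the same size in another colour.

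There are now at most $J$ terms, so each can be given its own block of the right type. Give the other blocks $P=P'=\emptyset$, and perform all $6J$ moves.

On $U_r$ the error changes by $-h\kappa$, up to at most $48J\sqrt m\le h$. By (6), it is now at most $E-h=E_{r+1}$ in absolute value. The same bound holds on $L_r$. Only arcs inside $U_{r+1}$ have changed, so the invariant holds for $r+1$.

After round $\ell$, we have $|e|\le E_{\ell+1}=O(1)$ on $U_{\ell+1}=V$. The rounds use $18J\ell=O_C(\log n)$ inversions. This proves Proposition 6. ∎

## 5. Proof of Theorem 2

Put $k=\lfloor(n-1)/2\rfloor$. A $k$-strong tournament on $n$ vertices exists, and single arcs can be reversed by inversions. So we may assume that $n$ is large.

**Step 1: random inversions.** Partition $V$ into $100$ parts whose sizes differ by at most one. As in [6], we begin with random inversions. Choose the vectors $x_v\in\mathbb F_2^t$ independently and uniformly, where $t=\lceil4\log n\rceil$.

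The vectors on a given set $S$ of at most three vertices are linearly dependent with probability at most $7n^{-4}$. Given linearly independent vectors on $S$, the patterns $(\sigma(z,v))_{v\in S}$ for $z\notin S$ are independent and uniform. By Hoeffding's inequality, the following hold with probability $1-o(1)$:

* for every $S$ with $|S|\le3$, each pattern occurs for $(2^{-|S|}+o(1))n$ vertices $z$;
* $|\sigma(v,V\setminus U)|\le2\sqrt{n\ln n}$ for every part $U$ and every $v\in U$.

For distinct pairs $\{u,v\}$ and $\{u',v'\}$, we have $|\mathbb E\,\sigma(u,v)\sigma(u',v')|\le2^{-t}$. Indeed, if $u\notin\{u',v'\}$, then averaging over $x_u$ gives zero unless $x_v=0$. It follows that $\mathbb E\sum_U\sigma(U,V\setminus U)^2\le n^2+100$.

By Markov's inequality, we can fix an outcome $T_1$ that has both properties above and satisfies $|\sigma(U,V\setminus U)|\le2n$ for every part $U$.

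Call a tournament *close* if it differs from $T_1$ in at most $n/50$ arcs at each vertex. In a close tournament,
$$\begin{aligned}&\text{each pattern on two vertices occurs between $n/5$ and $3n/10$ times,}\\&\text{each pattern on three vertices occurs at most $n/5$ times.}\end{aligned}\tag{7}$$

**Step 2: bounded scores.** Inside each part $U$, apply Proposition 6 with $C=30$ and
$$f(v)=-\sigma(v,V\setminus U)+\sigma(U,V\setminus U)/|U|.$$
After $O(\log n)$ inversions, all scores in the whole tournament are bounded by an absolute constant. At most $n/100$ arcs have changed at each vertex.

**Step 3: exact scores.** Choose $\tau:V\to\{-1,0,1\}$ with sum zero and $\tau(v)\equiv n-1\pmod2$ for all $v$. Then $s-\tau$ is even and sums to zero. Also $|s-\tau|\le C_0$ for an absolute constant $C_0\ge1$. Put $\Phi=\sum_v|s(v)-\tau(v)|$.

While $\Phi>0$, do the following. At least $\Phi/(2C_0)$ vertices have $s>\tau$, and at least $\Phi/(2C_0)$ have $s<\tau$. Choose $p=\lceil\Phi/(500C_0)\rceil$ disjoint pairs $(u,v)$ with $s(u)>\tau(u)$ and $s(v)<\tau(v)$.

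Suppose that the tournament is close and that fewer than $n/30$ vertices have been used as *centres* so far. By (7), each pair has at least $n/6$ unused vertices $z$ with $u\to z\to v$. So some unused $z$ serves at least $p/6$ pairs. Use $z$ as a centre, and reverse all these paths by one switching.

The score of $z$ is unchanged, and the score of each end moves by $2$ towards its target. Thus $\Phi$ is multiplied by at most $1-1/(750C_0)$, and there are $O(\log n)$ iterations.

Throughout this step, a vertex has at most $2p\le n/250+2$ arcs changed as a centre, and at most $C_0$ changed as an end. So both suppositions remain true. We finish with a close tournament in which $s=\tau$. All its in-degrees and out-degrees are at least $k$.

**Step 4: connectivity.** Suppose this tournament is not $k$-strong, and take $V_1,V_2$ as in (1). Let $S$ be a smaller one of these sets and $S'$ the other. All vertices of $S'$ have the same pattern on $S$.

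* If $|S|=1$, its vertex has in-degree or out-degree at most $k-1$, a contradiction.
* If $|S|=2$, then $|S'|\ge n-k-1>3n/10$, contradicting (7).
* If $|S|\ge3$, then $|S'|>n/4$, again contradicting (7).

This proves the first assertion of Theorem 2.

For the second assertion, let $k$ be large and let $T$ have $n\ge2k+1$ vertices. If $n\le4k$, the first assertion gives $\operatorname{sinv}_k(T)=O(\log k)$. If $n>4k$, Theorem 3 gives $\operatorname{sinv}_k(T)\le2$. Together with the bound $M_k\ge M'_k\ge\frac12\log(2k+1)$ from [6], this completes the proof. ∎

## 6. Remaining gaps

For $k=1$, Theorem 1 and the lower bound of [6] give $\operatorname{sinv}'_1(n)=\frac12\log n+O(1)$. For fixed $k\ge2$, an additive gap of order $\log\log n$ remains. The term $49k$ has not been optimised, so our upper bound improves that of [6] only when $n$ is large in terms of $k$. Theorem 2 determines the order of $M_k$ and $M'_k$, but not their leading constants.
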